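\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbb I}
\newcommand{\cf}{\check f}
\newcommand{\cmu}{\check\mu}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\large\bf Discrete Spectrum and Multiplicative Ergodicity of Markov Chains:\\
The Full Range of Functionals, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontoyiannis and Meyn showed that the drift criterion (DV3), combined with a density assumption, gives a discrete spectrum, a multiplicative mean ergodic theorem and exact large deviations for functionals of a Markov chain that grow more slowly than the drift. We remove the growth restriction, and we replace their hypothesis by one that is also necessary. The chain is $\psi$-irreducible and aperiodic, and no continuity of its kernel $P$ is assumed. Write $S_n$ for the partial sums of a measurable functional $F$.
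\begin{description}
\item \textit{Spectral Theory}: Whenever $\E_x[e^{S_n}]$ grows at most exponentially, we compute the smallest essential spectral radius of $e^{F(x)}P(x,dy)$ over all weighted $L_\infty$ spaces, and we construct a weight attaining it.
\item \textit{Converse}: A large deviations principle in the $\tau$-topology, with one good rate function for almost all initial states, is equivalent to discreteness of the spectrum of $P$ in some weighted space. It is also equivalent to (DV3) with a weakened density assumption.
\item \textit{Multiplicative Mean Ergodic Theorem}: Under these conditions the spectrum is discrete, and the theorem holds, for every $F$ such that $\E_x[e^{pS_n}]$ grows at most exponentially for some $p>1$. This is false for $p=1$.
\item \textit{Exact Large Deviations Asymptotics}: The Bahadur--Ranga Rao expansion holds on the same range, in the lattice and non-lattice cases. Beyond this range even the logarithmic limit can fail to exist.
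\end{description}
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $\{\Phi(t):t\ge0\}$ be a discrete-time Markov chain with kernel $P$ on a Polish space $\X$. Our only standing hypothesis is $\psi$-irreducibility and aperiodicity: if $x\in\X$ and $\psi(A)>0$, then $P^n(x,A)>0$ for all large $n$. We take $\psi$ to be a maximal irreducibility measure of mass one, and the words \emph{null}, \emph{full} and \emph{a.e.} refer to it. Then $\psi P\prec\psi$, nonempty absorbing sets are full, and every full set contains a full absorbing set \cite[Section 4.2]{MT}.

For measurable $F\colon\X\to\R$ put
\[
S_n=\sum_{t=0}^{n-1}F(\Phi(t)),\qquad P_F(x,dy)=e^{F(x)}P(x,dy),
\]
so that $P_F^ng(x)=\E_x[e^{S_n}g(\Phi(n))]$. The growth rate of a sequence of functions $g_n\ge0$ is
\[
\gr(g_n)=\esssup_x\,\limsup_{n\to\infty}\tfrac1n\log g_n(x),\qquad\text{and we set}\quad\La(F)=\gr(P_F^n1).
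\]

A \emph{weight} for $P_F$ is a measurable $w\colon\X\to[1,\infty]$, finite somewhere, with $P_Fw\le Kw$ for some constant $K$. The set $\X_w=\{w<\infty\}$ is absorbing, hence full. The kernel $P_F$ acts on the space $L_\infty^w$ of measurable complex functions on $\X_w$ with $\|g\|_w=\sup|g|/w<\infty$. Its \emph{essential spectral radius} $\xi_e(P_F;w)$ is the least $r\ge0$ such that the spectrum in $\{|z|>r\}$ consists of isolated eigenvalues of finite algebraic multiplicity. The spectrum is \emph{discrete} if $\xi_e=0$.

We call $P_F$ \emph{$w$-uniform} if the multiplicative mean ergodic theorem holds in the form
\begin{equation}\label{mmet}
\Bigl|\E_x\bigl[e^{S_n-n\La(F)}g(\Phi(n))\bigr]-\cf(x)\cmu(g)\Bigr|\le\|g\|_w\,w(x)\,e^{B_0-b_0n},\qquad x\in\X_w,\ g\in L_\infty^w,\ n\ge1.
\end{equation}
Here $b_0>0$, $\cf\in L^w_\infty$ is strictly positive, and $\cmu$ is a probability measure with $\cmu(w)<\infty$. It follows that $\cmu\prec\psi$, that $\cmu(\cf)=1$, and that $\cf$ solves the multiplicative Poisson equation $P_F\cf=e^{\La(F)}\cf$.

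The theory of Kontoyiannis and Meyn \cite{KM} rests on the drift criterion
\[
\mathcal H(V):=\log(Pe^V)-V\le-\delta W+b\ind_C\quad\text{on }S_V=\{V<\infty\}\neq\emptyset,\tag{DV3}
\]
where $V\colon\X\to[1,\infty]$, $W\colon\X\to[1,\infty)$, $\delta,b>0$, and $C$ is a small set. Write $v=e^V$, $C_W(r)=\{x\in S_V:W(x)\le r\}$ and $\tau_A=\inf\{t\ge1:\Phi(t)\in A\}$. Their main results assume, in addition, that $V$ is finite, that $W$ is unbounded, and that for some $T_0$ and some measures $\beta_r$ with $\beta_r(v)<\infty$,
\[
\Prob_x\{\Phi(T_0)\in\cdot\,,\ \tau_{C_W(r)^c}>T_0\}\le\beta_r(\cdot),\qquad x\in C_W(r),\ r<\infty.
\]
We refer to these hypotheses together as (DV3+). Under (DV3+) they obtain a discrete spectrum, \eqref{mmet} and large deviations for $F\in L_\infty^{W_0}$, where $W_0\in L_\infty^W$ and $W_0/W\to0$ as $W\to\infty$ \cite[Theorems 1.2, 3.1, 5.1, 5.3]{KM}. Every such $F$ has $\La(aF)<\infty$ for \emph{all} real $a$. For independent variables, finiteness near the value of $a$ in question is enough. We show that the same is true for Markov chains, and we determine which chains have these properties.

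\subsection{Multiplicative Ergodic Theory}

Call $F$ \emph{admissible at $x$} if there are $p>1$ and $K<\infty$ with $\E_x[e^{pS_n}]\le K^n$ for all $n\ge1$. Call $F$ \emph{admissible} if $\La(pF)<\infty$ for some $p>1$. This is equivalent to admissibility at one point, and to admissibility at a.e.\ point; see \eqref{ur}.

The condition that replaces (DV3+) is the following.
\begin{description}
\item[(DV3$*$)] Condition (DV3) holds, and for every $r<\infty$,
\[
\lim_{n\to\infty}\Bigl[\lim_{\eps\downarrow0}\ \sup_{\psi(A)\le\eps}\ \sup_{x\in C_W(r)}\frac{P^n(\ind_Av)(x)}{v(x)}\Bigr]^{1/n}=0.
\]
\end{description}
Proposition~\ref{dv} shows that (DV3+) implies (DV3$*$).

We also use two rates that involve no Lyapunov function. Suppose $\La(F)<\infty$, and let $\varsigma_n(x)$ be the mass of the $\psi$-singular part of $P_F^n(x,\cdot)$. Define
\[
\La_\infty(F)=\lim_{\eps\downarrow0}\ \sup_{\psi(A)\le\eps}\gr\bigl(\E_{\,\cdot}[e^{S_n};\tau_{A^c}\ge n]\bigr),\qquad\La_s(F)=\gr(\varsigma_n).
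\]
Thus $\La_\infty(0)=-\infty$ says that staying in a set of sufficiently small measure has arbitrarily large exponential cost.

\begin{theorem}[Discrete Spectrum and Multiplicative Ergodicity]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\La_\infty(0)=\La_s(0)=-\infty$.
\item[(b)] Condition {\rm(DV3$*$)} holds.
\item[(c)] $P$ has a discrete spectrum in $L_\infty^w$ for some weight $w$.
\item[(d)] For every admissible $F$ there is a weight $w$ such that $P_F$ has a discrete spectrum in $L_\infty^w$ and is $w$-uniform.
\item[(e)] There is a good rate function with which, for a.e.\ $x$, the empirical measures $L_n=\frac1n\sum_{t<n}\delta_{\Phi(t)}$ satisfy the large deviations principle (LDP) in the $\tau$-topology under $\Prob_x$.
\end{enumerate}
In (b) one can take $V$ bounded on every $C_W(r)$. For any $V$ as in (b), the weight in (d) can be chosen finite at any given $x\in S_V$ at which $F$ is admissible.
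\end{theorem}

\begin{proof}
Proposition~\ref{converse} gives (a)$\Rightarrow$(b) and the assertion about $V$. Theorem~\ref{range} gives (b)$\Rightarrow$(d) and the last assertion. The choice $F=0$ gives (d)$\Rightarrow$(c), and Theorem~\ref{ess} gives (c)$\Rightarrow$(a). Finally, (b)$\Rightarrow$(e) is Theorem~\ref{ldp} with $W_0=1$, and (e)$\Rightarrow$(a) is Proposition~\ref{nec}.
\end{proof}

The equivalence of (a) and (c) is a special case of a formula that needs only the standing hypothesis.

\begin{theorem}[Essential Spectral Radius]\label{ess}
For every $F$ with $\La(F)<\infty$,
\[
\min_w\ \log\xi_e(P_F;w)=\La_e(F):=\max\{\La_\infty(F),\La_s(F)\}.
\]
The minimum is over all weights for $P_F$, and it is attained.
\end{theorem}

Consequently, for every $\rho>e^{\La_e(F)}$ and a.e.\ $x$, the mean $\E_x[e^{S_n}]$ equals a finite sum $\sum_jp_j(n,x)\la_j^n$ up to $O(\rho^n)$, where the $p_j$ are polynomials in $n$. Under (DV3$*$), for admissible $F$, this holds for every $\rho>0$.

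If only the leading term is wanted, the passage from bounded to admissible functionals needs no hypothesis on densities.

\begin{theorem}[From Bounded to Admissible Functionals]\label{self}
Suppose that $\La_\infty(0)=-\infty$. Then, for every admissible $F$, the kernel $P_F$ is $w$-uniform for some weight $w$. Conversely, if this conclusion holds for all bounded $F$, then $\La_\infty(0)=-\infty$.
\end{theorem}

\noindent{\bf Example 1 (the range is sharp).}
Let $\Phi(n+1)=\gamma\Phi(n)+N(n+1)$ on $\R$, with $0<\gamma<1$ and standard Gaussian noise. This chain satisfies (DV3+) \cite[Section 1.1]{KM}. Let $F(x)=x^2$. No nonzero multiple of $F$ lies in the class $L_\infty^{W_0}$ of \cite{KM}, and the local result \cite[Theorem 3.4]{KM} covers only small multiples. Gaussian integration gives
\[
\E_x[e^{aS_n}]=(y_0\cdots y_{n-1})^{-1/2}e^{(1-y_n)x^2/2},\qquad y_0=1,\quad y_{n+1}=1+\gamma^2-2a-\gamma^2/y_n,
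\]
provided $y_0,\dots,y_{n-1}>0$; otherwise the mean is infinite. Let $a_*=(1-\gamma)^2/2$. If $a>a_*$, then $y_{n+1}\le y_n-2(a-a_*)$ while $y_n>0$, so $\La(aF)=\infty$. If $a=a_*$, then $y_0\cdots y_{n-1}=\gamma^n+n(1-\gamma)\gamma^{n-1}$, so the mean is of exact order $n^{-1/2}\gamma^{-n/2}$. Hence Theorem~\ref{main} applies to $aF$ for all $a<a_*$. At $a=a_*$ the growth rate is finite but \eqref{mmet} fails, so $p=1$ cannot be allowed.

\medskip\noindent{\bf Notation.}
$I_g$ is multiplication by $g$, $I_A=I_{\ind_A}$, and $[s\otimes\nu](x,dy)=s(x)\nu(dy)$. We write $\psi\odot P$ for $\psi(dx)P(x,dy)$, and also use $\|\cdot\|_w$ for the operator norm on $L_\infty^w$.

\subsection{Large Deviations}

Let $F$ be any measurable function and suppose $\La_\infty(0)=-\infty$. We show that $a\mapsto\La(aF)$ is analytic throughout the interior of the interval where it is finite. If $a>0$ lies in this interior, $c=\frac d{da}\La(aF)$, and $F$ is non-lattice, then for a.e.\ $x$,
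\[
\Prob_x\{S_n\ge nc\}\sim\frac{\cf(x)}{a\sqrt{2\pi n\sigma^2}}\,e^{-n[ac-\La(aF)]},\qquad\sigma^2=\tfrac{d^2}{da^2}\La(aF),
\]
where $\cf$ is the eigenfunction of $P_{aF}$. This matches the range known for independent variables \cite{BR}. Theorem~\ref{br} also treats all lattice cases, including functionals that are lattice only up to a coboundary.

The earlier work closest to Theorem~\ref{main} is that of Wu \cite{Wu}. For strongly Feller, topologically transitive kernels he proved that the LDP is equivalent to a vanishing essential spectral radius, and he deduced that the Donsker--Varadhan Lyapunov condition is necessary. Here there is no Feller assumption, and the LDP is not assumed to be uniform in the initial state. Statement (d), to our knowledge, is new even under (DV3+).

Wu \cite{Wu} and Hennion \cite{Hen} computed the essential spectral radius on a \emph{given} weighted space, and we use Hennion's formula. The criteria for quasi-compactness in \cite{FRS,Vil}, and the characterization of \eqref{mmet} in \cite{BCGM}, likewise start from a Lyapunov function for the scaled kernel. The main work in Theorem~\ref{ess} is to produce the best such function. The formula is modeled on Persson's theorem for Schr\"odinger operators \cite{Per}, and $\La_\infty$ is an analog of the pressure at infinity of a countable Markov shift \cite{RS}. See also \cite{IR} for an essential spectral radius defined through local perturbations.

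Spectral gaps in $L_p$ under uniform integrability conditions were obtained by Gong and Wu \cite{GW}, and multiplicative ergodicity for $F\le0$ is studied in \cite{HP}. For LDPs without the precise limit \eqref{mmet} we refer to \cite{NN,dAN,dA}.

\section{Structural Assumptions}

In this section $Q=P_F$ and $\La(F)<\infty$. The measures $Q^n(x,\cdot)$ and $P^n(x,\cdot)$ have the same null sets. Each $Q^k1$ is finite a.e., since otherwise $Q^n1(x)$ would be infinite for every $x$ and all large $n$. Hence, for $r>e^{\La(F)}$,
\begin{equation}\label{ur}
u_r=\sum_{n\ge0}r^{-n}Q^n1\quad\text{is a weight, with }Qu_r\le ru_r.
\end{equation}
Conversely, for any $F$, if this series converges at one point then it converges on an absorbing set, and so $\La(F)\le\log r$.

The existence theorem for small functions \cite[Theorem 2.1]{Num}, applied to $P_{F\wedge0}\le Q$, gives $m\ge1$, a function $s\colon\X\to[0,1]$ with $\psi(s)>0$, and a probability measure $\nu$ such that
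\begin{equation}\label{minor}
Q^m\ge s\otimes\nu.
\end{equation}
Necessarily $\nu\prec\psi$. If $\nu Q^js>0$, then $Q^{m+j}s\ge cs$ for some $c>0$. Thus $\La(F)>-\infty$.

\subsection{Essential Spectrum}

Let $w$ be a weight for $Q$. For a positive kernel $T$, bounded on $L_\infty^w$ and with $\psi T\prec\psi$, set
\[
\Delta_w(T)=\lim_{\eps\downarrow0}\ \sup_{\psi(A)\le\eps}\|TI_A\|_w .
\]
This quantity is monotone, subadditive and norm-continuous in $T$, and it is at most $\|T\|_w$. The measure $A\mapsto\psi(w^{-1}T(\ind_Aw))$ is finite and absolutely continuous with respect to $\psi$. So, for each $\eta>0$,
\begin{equation}\label{Aprime}
A'=\{T(\ind_Aw)>\eta w\}\quad\text{satisfies}\quad\psi(A')\to0\ \text{ as }\psi(A)\to0.
\end{equation}
If $c>\Delta_w(T)$ and $\psi(A)$ is small, then $T(\ind_Aw)\le\eta w+c\ind_{A'}w$. It follows that $\Delta_w(T'T)\le\Delta_w(T')\Delta_w(T)$, and therefore
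\[
\varrho_w(Q):=\lim_n\Delta_w(Q^n)^{1/n}=\inf_n\Delta_w(Q^n)^{1/n}
\]
exists. It does not change if $w$ is replaced by an equivalent weight.

Hennion \cite[Corollary III.2 and Theorem III.3]{Hen} proved the following. Let $T$ be a bounded positive kernel acting on the bounded functions of a countably generated space. Then
\[
\xi_e(T)=\inf_{n,\beta}\Bigl[\limsup_{\beta(A)\to0}\ \sup_xT^n(x,A)\Bigr]^{1/n},
\]
where $\beta$ ranges over probability measures. Moreover, the kernel $\chi(x,y)T(x,dy)$ has essential spectral radius at most $\xi_e(T)$ whenever $\chi$ is measurable and $|\chi|\le1$.

\begin{lemma}\label{hen}
For any weight $w$ and any $|\chi|\le1$ we have $\xi_e(\chi Q;w)\le\varrho_w(Q)$. There is also a weight $w'$ with $\varrho_{w'}(Q)\le\xi_e(Q;w)$.
\end{lemma}

\begin{proof}
Apply Hennion's theorem to $I_{1/w}QI_w$. The choice $\beta=\psi$ gives the first claim. For the second, let $(n_k,\beta_k)$ approach the infimum. Choose a full absorbing subset of $\X_w$ on which every $\beta_k$ is absolutely continuous with respect to $\psi$. Let $w'=w$ on this set and $w'=\infty$ elsewhere.
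\end{proof}

\subsection{Drift Conditions}

\begin{proposition}\label{dv}
{\rm(i)} {\rm(DV3+)} implies {\rm(DV3$*$)}, after $V$ is set to $\infty$ on a null set. No change in $V$ is needed if $\beta_r\prec\psi$ for all $r$. {\rm(ii)} {\rm(DV3$*$)} implies $\varrho_v(P)=0$.
\end{proposition}

\begin{proof}
Write $G=C_W(r)$. By (DV3), $v$ is a weight for $P$ and $\|I_{G^c}P\|_v\le e^{b-\delta r}$.

(i) By passing to a full absorbing set we may assume that $\beta_r\prec\psi$ for all integers $r$. We have $(I_GP)^{T_0+1}(x,\cdot)\le\beta_rP$, where $\beta_rP\prec\psi$ and $\beta_rP(v)<\infty$. So $\Delta_v((I_GP)^{T_0+1})=0$. Letting $r\to\infty$ gives $\Delta_v(P^{T_0+1})=0$, and (DV3$*$) follows.

(ii) The hypothesis says that $\Delta_v(I_GP^n)^{1/n}\to0$. The first-entrance decomposition
\[
P^n=(I_{G^c}P)^n+\sum_{i<n}(I_{G^c}P)^iI_GP^{n-i}
\]
then gives $\varrho_v(P)\le e^{b-\delta r}$ for every $r$.
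\end{proof}

The null set in (i) cannot be avoided, although the results of \cite{KM} are stated for all $x$. To see this, take a chain satisfying (DV3+) and adjoin a state $o$ with $P(o,\{o\})=P(o,\{x_0\})=\frac12$. Then (DV3+) still holds, with $V(o)=V(x_0)$, $o\in C$, and $P^{T_0}(o,\cdot)$ added to $\beta_r$. For $F=2\ind_{\{o\}}$ the mean $\E_x[e^{S_n}]$ equals $1$ if $x\ne o$, and is at least $(e^2/2)^n$ if $x=o$.

\medskip\noindent{\bf Example 2 ((DV3$*$) is strictly weaker).}
On $[0,1]\times\Z_+$, let the chain move from $(y,k)$ to $(y,k+1)$ with probability $1/(k+2)$, and otherwise to $(U,0)$ with $U$ uniform. For constant $v$ we have $\Delta_v(P^n)\le1/(n+1)!$, so (DV3$*$) holds with $V=W=1$ and $C=\X$. Every $P^n(x,\cdot)$ has a singular part, so by the preceding proof (DV3+) fails.

\medskip
Call a set $G$ \emph{$\rho$-smooth} if there is $c<\infty$ such that
\[
\lim_{\eps\downarrow0}\ \sup_{\psi(A)\le\eps}\ \sup_{x\in G}Q^j(x,A)\le c\rho^j,\qquad j\ge1.
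\]
This property passes to subsets and finite unions. It does not involve a weight, so it can be arranged before the weight is built.

\begin{lemma}\label{drift}
If $w$ is a weight, $G$ is $\rho$-smooth, and $Qw\le\rho w+b\ind_G$, then $\varrho_w(Q)\le\rho$.
\end{lemma}

\begin{proof}
Let $\theta=\ind_G\min(1,b/Qw)$, $K=I_\theta Q$ and $R=Q-K$. Then $Rw\le\rho w$ and $Kw\le b\ind_G$. With $A'$ as in \eqref{Aprime} for $T=K$, we have $K(\ind_Aw)\le\eta w+b\ind_{A'}$. Hence
\[
KQ^jK(\ind_Aw)\le\eta\|Q\|_w^{j+1}w+b\ind_G\,Q^{j+1}(\cdot,A'),
\]
and so $\Delta_w(KQ^jK)\le bc\rho^{j+1}$. Now expand $(R+K)^n$ according to the first and last factors $K$:
\[
Q^n=R^n+\sum_{i+k=n-1}R^iKR^k+\sum_{i+j+k=n-2}R^iKQ^jKR^k .
\]
This gives $\Delta_w(Q^n)\le\rho^n+nb\rho^{n-1}+n^2bc\rho^{n-1}$.
\end{proof}

The next result supplies the Lyapunov functions. It is the main step towards Theorem~\ref{ess}, and it is proved in the Appendix. Let $\sigma_G=\inf\{t\ge0:\Phi(t)\in G\}$.

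\begin{proposition}\label{construct}
For each $\rho>e^{\La_\infty(F)}$ there is $\eta>0$ with the following property. If $\psi(B)\le\eta$, then there are $G\subset B^c$ with $\psi(G)>0$, and $b<\infty$, such that
\[
w(x)=\sum_{n\ge0}\rho^{-n}(I_{G^c}Q)^n1\,(x)=\E_x\Bigl[\sum_{n=0}^{\sigma_G}\rho^{-n}e^{S_n}\Bigr]
\]
satisfies $Qw\le\rho w+b\ind_G$. In particular $w$ is a weight, equal to $1$ on $G$.
\end{proposition}

\subsection{Perron--Frobenius Theory}

\begin{proposition}\label{pf}
If $\varrho_w(Q)<e^{\La(F)}$, then $Q$ is $w$-uniform and $\cmu$ is equivalent to $\psi$.
\end{proposition}

\begin{proof}
The spectral radius $r$ of $Q$ satisfies $r\ge e^{\La(F)}>\varrho_w(Q)\ge\xi_e(Q;w)$. We use repeatedly that
\begin{equation}\label{null}
\|Q^ng\|_w\le\Delta_w(Q^n)\|g\|_w=o(r^n)\qquad\text{if }g=0\text{ a.e.}
\end{equation}
Since $Q$ is positive, $r$ belongs to its spectrum. It is therefore a pole of the resolvent, say of order $k$. The norm limit $\Pi=\lim_{z\downarrow r}(z-r)^k(z-Q)^{-1}$ is a nonzero positive kernel with $Q\Pi=\Pi Q=r\Pi$.

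Let $h=\Pi w$ and $\mu=\Pi(x_0,\cdot)$, where $x_0\in\X_w$. By \eqref{null} the eigenfunction $h$ does not vanish a.e., so by irreducibility $h>0$ on $\X_w$. The eigenmeasure $\mu$ satisfies $0<\mu(w)<\infty$. We have $\mu\prec\psi$ by \eqref{null}, and $\psi\prec\mu$ by irreducibility. If $k\ge2$ then $\Pi^2=0$, whereas $\Pi^2w(x_0)=\mu(h)>0$. So $k=1$.

The twisted kernel $\check P=r^{-1}I_{1/h}QI_h$ is an irreducible aperiodic Markov kernel on $\X_w$, with invariant probability $\check\pi=h\mu/\mu(h)$. By the aperiodic ergodic theorem \cite[Chapter 13]{MT}, $\check P^n\phi\to\check\pi(\phi)$ in $L_1(\check\pi)$ for bounded $\phi$, and hence for all $\phi\in L_1(\check\pi)$. Suppose that $Qg=\zeta rg$ with $|\zeta|=1$ and $0\ne g\in L^w_\infty$. The function $\phi=g/h$ is $\check\pi$-integrable, and by \eqref{null} it does not vanish a.e. Thus $\zeta=1$ and $g=ch$ a.e.\ for a constant $c$. By \eqref{null} applied to $g-ch$, this equality holds on all of $\X_w$.

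So $r$ is a simple eigenvalue and the rest of the spectrum lies in a smaller disc. Hence $r^{-n}Q^n\to h\otimes\mu/\mu(h)$ in norm, exponentially fast. Applying this to the function $1$ gives $r=e^{\La(F)}$.
\end{proof}

The following lemma is not needed for Theorems~\ref{main} and \ref{ess}. Its last step adapts the change of weight used by Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{gap}
If $\La_\infty(F)<\La(F)$, then $\varrho_w(Q)<e^{\La(F)}$ for some weight $w$.
\end{lemma}

\begin{proof}
Subtract a constant from $F$ so that $\La(F)=0$, and fix $\rho\in(e^{\La_\infty(F)},1)$. For $r>1$, \eqref{ur} and \eqref{minor} give $r^mu_r\ge\nu(u_r)s$, so $\nu(u_r)<\infty$. Let $h_0=\liminf u_r/\nu(u_r)$ along a sequence $r\downarrow1$. Then $h_0\ge s$, and by Fatou's lemma $Qh_0\le h_0$ and $\nu(h_0)\le1$. Thus $h_0$ is positive everywhere and finite a.e.

Let $\eta$ be as in Proposition~\ref{construct}. By aperiodicity there are $j$, $c>0$ and $M$ such that $B=\{Q^js<c\}\cup\{h_0>M\}$ has $\psi(B)\le\eta$. Take the corresponding $G$ and $w$. With $l=j+m$ we have $Q^l\ge c\ind_G\otimes\nu$.

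The function $h=\min(h_0,Mw)$ satisfies $Qh\le h$, because $h=h_0$ on $G$ and $Qw\le w$ off $G$. Hence $c\nu(h)\ind_G\le h$, and $Q^i\ind_G\le Mw/(c\nu(h))$ for all $i$. Iterating the drift inequality shows that $c_1=\sup_i\|Q^i\|_w<\infty$.

Fix $N$ with $c_1\rho^N\le\frac12$. Put $n=N+l$, $g_i=(I_{G^c}Q)^i\ind_G\le w$ and $g=\sum_{i<N}g_i$. From
\[
Q^n=(I_{G^c}Q)^NQ^l+\sum_{i<N}(I_{G^c}Q)^iI_GQ^{n-i}
\]
we obtain $Q^nw\le\frac12w+c_1g$ and $Q^n\ge K:=c\sum_{i<N}g_i\otimes\nu Q^{N-i}$. Also $Kh\ge c_2g$ for some $c_2>0$. The weight $w'=w+(c_1/c_2)h$ is equivalent to $w$, and
\[
(Q^n-K)w'\le\tfrac12w+c_1g+(c_1/c_2)(h-c_2g)=w'-\tfrac12w\le\kappa w'
\]
for some $\kappa<1$. The measures $\nu Q^k$ are absolutely continuous and integrate $w'$, so $\Delta_{w'}(K)=0$. Therefore $\Delta_{w'}(Q^n)\le\kappa$.
\end{proof}

\section{Multiplicative Ergodic Theory}

\subsection{The Optimal Weight}

\begin{proof}[Proof of Theorem~\ref{ess}]
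Let $Q=P_F$. By Lemma~\ref{hen} it suffices to prove
\begin{equation}\label{minrho}
\min_w\varrho_w(Q)=e^{\La_e(F)}.
\end{equation}

\emph{Lower bound.} Let $w$ be a weight and $\rho>\varrho_w(Q)$. A singular measure is carried by a null set, so $\varsigma_n\le\Delta_w(Q^n)w$ on $\X_w$. Thus $\La_s(F)\le\log\rho$. Next choose $l$ and $\eps$ with $\|Q^lI_A\|_w\le\rho^l$ whenever $\psi(A)\le\eps$. For $n=kl+j$ with $1\le j\le l$,
\[
\E_x[e^{S_n};\tau_{A^c}\ge n]\le(Q^lI_A)^kQ^jw\,(x)\le\rho^{kl}\|Q^j\|_w\,w(x).
\]
Thus $\La_\infty(F)\le\log\rho$ as well.

\emph{Smooth sets.} Let $\rho>e^{\La_s(F)}$, and let $q_n(x,y)$ be a jointly measurable density of the absolutely continuous part of $Q^n(x,\cdot)$. Then
\[
Q^n(x,A)\le\varsigma_n(x)+M\psi(A)+\int(q_n(x,y)-M)^+\,\psi(dy).
\]
For a.e.\ $x$ the integral tends to $0$ as $M\to\infty$, and $\sup_n\rho^{-n}\varsigma_n(x)<\infty$. Apply Egorov's theorem for each $n$, with exceptional sets of summable measure. This yields $\rho$-smooth sets of measure arbitrarily close to $1$.

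\emph{Upper bound.} Let $\rho_k$ decrease strictly to $e^{\La_e(F)}$. Apply Proposition~\ref{construct} with $\rho=\rho_k$, successively in $k$, to obtain $G_k$, $w_k$ and $b_k$. By the choice of $B$ we can ensure that $G_k$ is $\rho_k$-smooth and, for $k\ge2$, that $M_k=\sup_{G_k}w_{k-1}<\infty$. The strong Markov property at $\sigma_{G_k}$ gives
\begin{equation}\label{compare}
w_{k-1}(x)\le M_k\,\E_x\Bigl[\sum_{n=0}^{\sigma_{G_k}}\rho_{k-1}^{-n}e^{S_n}\Bigr]\le M_kw_k(x).
\end{equation}
Let $c_1=1$. By the Borel--Cantelli lemma we can choose $c_k>0$ so small that $w=\sum_kc_kw_k$ is finite a.e., and also $\sum_kc_kb_k<\infty$. Then $w$ is a weight.

Fix $k\ge2$. By \eqref{compare}, $w$ is equivalent to $w'=c_k^{-1}\sum_{j\ge k}c_jw_j\ge1$. Choose $J\ge k$ with $c_k^{-1}\sum_{j>J}c_jb_j\le\rho_{k-1}-\rho_k$. Then, for some $b<\infty$,
\[
Qw'\le\rho_kw'+c_k^{-1}\sum_{j\ge k}c_jb_j\ind_{G_j}\le\rho_{k-1}w'+b\,\ind_{G_k\cup\dots\cup G_J}.
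\]
Lemma~\ref{drift} gives $\varrho_w(Q)=\varrho_{w'}(Q)\le\rho_{k-1}$. Since $k$ is arbitrary, \eqref{minrho} follows.
\end{proof}

\begin{proposition}[Necessity of (DV3)]\label{converse}
If $\La_e(0)=-\infty$, then {\rm(DV3$*$)} holds with $V$ bounded on every $C_W(r)$.
\end{proposition}

\begin{proof}
Carry out the preceding construction with $F=0$, $\rho_1=\frac12$ and $\rho_k=\rho_{k-1}^2$. Then $\varrho_w(P)=0$. By \eqref{compare} and Jensen's inequality,
\[
w_{k-1}(x)\le2M_k\,\E_x\bigl[\rho_{k-1}^{-\sigma_{G_k}}\bigr]\le2M_k\,w_k(x)^{1/2}.
\]
Hence each $w_j$ is bounded by a multiple of $w^{1/2}$. So for every $k$ there is a constant $K_k$ with
\[
Pw\le\sum_jc_j(\rho_jw_j+b_j)\le\rho_kw+K_kw^{1/2}.
\]
For $V=1+\log w$, this shows that $\mathcal H(V)\to-\infty$ uniformly as $V\to\infty$ in $S_V$. Put $W=\max(1,-\mathcal H(V))$ on $S_V$; then $V$ is bounded on each $C_W(r)$. Let $C=\{V\le r_0\}$, with $r_0$ so large that $\mathcal H(V)\le-1$ on $S_V\setminus C$. Then $\mathcal H(V)\le-W+b\ind_C$ for some $b$.

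By Proposition~\ref{pf}, $P$ is $w$-uniform. So for large $n$ the function $P^ns$ is bounded away from zero on $C$, and \eqref{minor} shows that $C$ is small. The second part of (DV3$*$) follows from $\varrho_w(P)=0$.
\end{proof}

\subsection{Convexity and Analyticity}

For unbounded $F$ a single weight need not serve all the kernels $P_{aF}$, even for $a$ in a small interval. We therefore let the weight vary with the parameter, as in the Riesz--Thorin theorem and in Krasnosel'skii's interpolation of compactness \cite{Kra}.

Let $w_0,w_1$ be weights for $P_{F_0},P_{F_1}$. On the absorbing set $\X'=\X_{w_0}\cap\X_{w_1}$, and for $0\le\operatorname{Re}z\le1$, define
\[
F_z=(1-z)F_0+zF_1,\qquad w_z=w_0^{1-z}w_1^z,\qquad T_z=I_{1/w_z}P_{F_z}I_{w_z}.
\]
We regard $T_z$ as an operator on the bounded functions on $\X'$.

\begin{proposition}\label{interp}
For $0<\theta<1$ the function $w_\theta$, extended by $\infty$ off $\X'$, is a weight for $P_{F_\theta}$, and
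\begin{equation}\label{logconvex}
\varrho_{w_\theta}(P_{F_\theta})\le\varrho_{w_0}(P_{F_0})^{1-\theta}\varrho_{w_1}(P_{F_1})^\theta.
\end{equation}
Both $T_z$ and $1/w_z$ are analytic in norm for $0<\operatorname{Re}z<1$. If the right side of \eqref{logconvex} is less than $e^{\La(F_\theta)}$, then, uniformly in a complex neighborhood of $\theta$,
\begin{equation}\label{expand}
T_z^n=\la(z)^n\bigl(\Pi_z+O(\kappa^n)\bigr).
\end{equation}
Here $\kappa<1$, the eigenvalue $\la(z)$ and its rank-one projection $\Pi_z$ are analytic, and $\la(z)=e^{\La(F_z)}$ for real $z$.
\end{proposition}

\begin{proof}
H\"older's inequality on path space gives
\[
P_{F_\theta}^n(\ind_Aw_\theta)\le\bigl[P_{F_0}^n(\ind_Aw_0)\bigr]^{1-\theta}\bigl[P_{F_1}^n(\ind_Aw_1)\bigr]^\theta,
\]
which proves the first assertion. We can write $T_z(x,dy)=e^{z\ell(x,y)}T_0(x,dy)$ with $\ell$ real. For small $t>0$ the kernel $e^{t|\ell|}T_\theta\le T_{\theta-t}+T_{\theta+t}$ is bounded. Hence the exponential series for $T_z$ converges in norm near every point with real part $\theta$. The same argument applies to $1/w_z$, which is bounded by $1$.

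The function $\theta\mapsto\La(F_\theta)$ is finite, and convex by H\"older's inequality. So the strict inequality persists for real $z$ near $\theta$. For these $z$, Proposition~\ref{pf} shows that $e^{\La(F_z)}$ is a simple, isolated, dominant eigenvalue of $T_z$. Analytic perturbation theory \cite[Chapter VII]{Kato} now gives \eqref{expand}.
\end{proof}

\subsection{Multiplicative Mean Ergodic Theorems}

\begin{theorem}[The Full Range]\label{range}
Assume {\rm(DV3$*$)}, and let $F$ be admissible at $x\in S_V$. Then there is a weight $w$ with $w(x)<\infty$ and $\varrho_w(P_F)=0$. For this weight $P_F$ has a discrete spectrum and is $w$-uniform.
\end{theorem}

\begin{proof}
Suppose that $\E_x[e^{pS_n}]\le K^n$ for all $n$. Then $u=\sum_n(2K)^{-n}P_{pF}^n1$ is a weight for $P_{pF}$, finite at $x$. Apply \eqref{logconvex} to $(F_0,w_0)=(0,v)$, $(F_1,w_1)=(pF,u)$ and $\theta=1/p$. By Proposition~\ref{dv}(ii), the weight $w=v^{1-1/p}u^{1/p}$ has $\varrho_w(P_F)=0$. Lemma~\ref{hen} and Proposition~\ref{pf} complete the proof.
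\end{proof}

\begin{proof}[Proof of Theorem~\ref{self}]
H\"older's inequality gives $\La_\infty(F)\le\frac1p\La(pF)+(1-\frac1p)\La_\infty(0)$. So if $\La_\infty(0)=-\infty$ and $F$ is admissible, then $\La_\infty(F)=-\infty$. Lemma~\ref{gap} and Proposition~\ref{pf} then apply.

Conversely, suppose $\La_\infty(0)>-M$ with $M$ finite. Taking tail unions of sets of summable measure, we find decreasing sets $A_k$ with $\psi(A_k)\to0$ and $\gr(\Prob_\cdot\{\tau_{A_k^c}\ge n\})\ge-M$. For bounded $F$ put $q(F)=\lim_k\inf_{A_k}F$. The functional $\La-q$ is continuous in the supremum norm, and it is bounded below by $-M$. By Ekeland's variational principle \cite{Eke} there is a bounded $F$ such that
\[
(\La-q)(F+H)\ge(\La-q)(F)-\tfrac12\|H\|_\infty\qquad\text{for all bounded }H.
\]
Since $q(F+t\ind_{A_k})=q(F)+t$, this gives $\La(F+t\ind_{A_k})\ge\La(F)+t/2$ for all $k$ and all $t>0$.

Suppose that $P_F$ were $w$-uniform. By first-order perturbation theory, the spectral radius of $P_{F+t\ind_{A_k}}$ on $L_\infty^w$ would be $e^{\La(F)}(1+t\cmu(\ind_{A_k}\cf)+O(t^2))$. It is at least $\exp\La(F+t\ind_{A_k})$, so $\cmu(\ind_{A_k}\cf)\ge\frac12$ for every $k$. This contradicts $\cmu\prec\psi$.
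\end{proof}

\begin{corollary}\label{analytic}
If $\La_\infty(0)=-\infty$, then for every measurable $F$ the function $a\mapsto\La(aF)$ is analytic in the interior of the interval where it is finite.
\end{corollary}

\begin{proof}
At an interior point $a$ the functional $aF$ is admissible, so $\La_\infty(aF)=-\infty$. Lemma~\ref{gap} and \eqref{minrho} give $\La_e(aF)<\La(aF)$. By \eqref{minrho} and \eqref{logconvex}, $t\mapsto\La_e(tF)$ is convex, hence upper semicontinuous at $a$. Choose $a_0<a<a_1$ with $\La_e(a_iF)<\La(aF)$. Proposition~\ref{interp} then applies to $F_i=a_iF$, with weights attaining \eqref{minrho}.
\end{proof}

\noindent{\bf Example 3 ($\La_s$ cannot be omitted).}
Let $T$ be the kernel on $\R^{\mathbb N}$ of independent copies of the chain in Example 1. Let $\pi$ be its invariant product measure, and let $P=\frac12T+\frac12(1\otimes\pi)$, so that $\psi=\pi$. By Kakutani's dichotomy each $T^n(x,\cdot)$ is singular with respect to $\pi$, so $\La_s(0)=-\log2$. By Gaussian hypercontractivity $P$ is bounded from $L_2(\pi)$ to $L_q(\pi)$ for some $q>2$. The $L_2$ norm of $I_AP$ is therefore $O(\pi(A)^{1/2-1/q})$, which gives $\La_\infty(0)=-\infty$. Thus Theorem~\ref{self} applies, while $\xi_e(P;w)\ge\frac12$ for every weight.

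\section{Large Deviations Asymptotics}

For measurable $W_0\colon\X\to[1,\infty)$, consider the probability measures $\nu$ with $\nu(W_0)<\infty$. The maps $\nu\mapsto\nu(F)$, for real $F\in L_\infty^{W_0}$, generate the $\tau^{W_0}$-topology and the $\sigma$-field on this space. The $\tau$-topology is the case $W_0=1$.

\begin{theorem}[LDP for Empirical Measures]\label{ldp}
Assume {\rm(DV3$*$)}. Let $x\in S_V$, and suppose that $aW_0$ is admissible at $x$ for every $a>0$. Then under $\Prob_x$ the sequence $\{L_n\}$ satisfies the LDP in the $\tau^{W_0}$-topology, with the good convex rate function
\[
\La^*(\nu)=\sup\{\nu(F)-\La(F):F\in L_\infty^{W_0}\text{ real}\}.
\]
\end{theorem}

\begin{proof}
We follow the projective limit argument of \cite[Theorem 5.1]{KM} and \cite[Theorem 6.2.10]{DZ}. Every real $F\in L_\infty^{W_0}$ is admissible at $x$. By Theorem~\ref{range}, $\frac1n\log\E_x[e^{S_n}]\to\La(F)$, and by Proposition~\ref{interp} the convex functional $\La$ is differentiable along every line. So \cite[Corollary 4.6.11]{DZ} gives the LDP in the algebraic dual of $L_\infty^{W_0}$, with good rate function $\La^*$. It remains to show that every linear functional $\Theta$ with $\La^*(\Theta)<\infty$ is given by a probability measure.

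The bound $\Theta(tF)\le\La^*(\Theta)+\La(tF)$, valid for all real $t$, shows that $\Theta$ is positive and $\Theta(1)=1$. It also gives $\Theta(F_k)\to0$ whenever $F_k\downarrow0$ pointwise, provided that $\La(F_k)\to0$ for all such sequences in $L_\infty^{W_0}$. The theorem thus reduces to this last limit.

Put $Q_k=P_{F_k}$, and take a weight with $\varrho_w(Q_1)=0$. Then $\varrho_w(P)=0$, so $c=\sup_n\|P^n\|_w<\infty$ by Proposition~\ref{pf}. For each $\eta>0$ we have $Q_k-P\le(\eta+I_{\{F_k>\eta\}})Q_1$, and $\psi\{F_k>\eta\}\to0$. From $Q_k^n=P^n+\sum_{j<n}Q_k^j(Q_k-P)P^{n-1-j}$ we obtain
\[
\limsup_ke^{n\La(F_k)}\le\limsup_k\|Q_k^n\|_w\le c+c\|Q_1\|_w\sum_{j\ge0}\Delta_w(Q_1^j)<\infty.
\]
The right side does not depend on $n$, so $\La(F_k)\to0$.
\end{proof}

\begin{proposition}\label{nec}
In Theorem~\ref{main}, the large deviations upper bound in (e) implies (a).
\end{proposition}

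\begin{proof}
Fix $M>0$, and let $\mathcal K$ be the set where the rate function is at most $M$. It is $\tau$-compact, so by Dini's theorem it is uniformly countably additive. Hence there is a finite measure $\beta$ such that $\sup_{\nu\in\mathcal K}\nu(A)\to0$ as $\beta(A)\to0$ \cite[IV.9.1--2]{DS}.

Let $\X_0$ be a full absorbing set on which $\beta\prec\psi$, and from each point of which the upper bound holds. There is $\eps>0$ such that, if $\psi(A)\le\eps$, the closed set $\{\nu:\nu(A\cap\X_0)\ge\frac12\}$ does not meet $\mathcal K$. For $x\in\X_0$ and $n\ge2$, the measure $L_n$ lies in this closed set a.s.\ on $\{\tau_{A^c}\ge n\}$. Therefore
\[
\limsup_n\tfrac1n\log\Prob_x\{\tau_{A^c}\ge n\}\le-M,\qquad x\in\X_0,\ \psi(A)\le\eps,
\]
and $\La_\infty(0)\le-M$.

Given $x\in\X_0$, let $A$ be a null set carrying the singular parts of all the $P^n(x,\cdot)$, enlarged so that $A^c$ is absorbing. Then $\varsigma_n(x)=P^n(x,A)\le\Prob_x\{\tau_{A^c}\ge n\}$. So $\La_s(0)\le-M$ too.
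\end{proof}

We turn to exact asymptotics. Call $F$ \emph{degenerate} if $F(x)=d+k(x)-k(y)$ a.e.\ $[\psi\odot P]$, for some constant $d$ and measurable $k$. Let $\Omega$ be the group of all $\omega\in\R$ such that
\begin{equation}\label{cohom}
e^{i\omega F(x)}\phi(y)=\zeta\phi(x)\qquad\text{a.e. }[\psi\odot P],
\end{equation}
for some constant $\zeta$ and some measurable $\phi$ with $|\phi|=1$. We call $F$ \emph{non-lattice} if $\Omega=\{0\}$, and \emph{lattice with span $h$} if $\Omega=(2\pi/h)\Z$. In the lattice case there are $d$, $k$ and a full absorbing set $\X_F$ such that
\[
F(x)\in d+k(x)-k(y)+h\Z\qquad\text{for all }x\in\X_F\text{ and }P(x,\cdot)\text{-a.e. }y.
\]

\begin{theorem}[Exact Large Deviations]\label{br}
Suppose that $\La_\infty(0)=-\infty$, that $F$ is not degenerate, and that $aF$ is admissible, where $a>0$. Let $c=\frac d{da}\La(aF)$ and $\sigma^2=\frac{d^2}{da^2}\La(aF)$, and let $\cf,\cmu$ be as in \eqref{mmet} for $aF$. Then $\sigma^2>0$, $F$ is either non-lattice or lattice, and for a.e.\ $x$,
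\[
\Prob_x\{S_n\ge nc\}\sim\kappa_n\frac{\cf(x)}{\sqrt{2\pi n\sigma^2}}\,e^{-n[ac-\La(aF)]},\qquad
\kappa_n=\begin{cases}1/a&\text{(non-lattice)},\\[1mm]\dfrac{h\,\cmu(e^{-ar_n})}{1-e^{-ah}}&\text{(lattice)}.\end{cases}
\]
Here $r_n(y)\in[0,h)$ is the residue of $n(d-c)+k(x)-k(y)$ modulo $h$. Under {\rm(DV3$*$)} this holds at every $x\in S_V$ at which $aF$ is admissible, provided $x\in\X_F$ in the lattice case.
\end{theorem}

\begin{proof}
Replacing $F$ by $F-c$, we may assume $c=0$. Use the family of Proposition~\ref{interp} chosen in the proof of Corollary~\ref{analytic}; under (DV3$*$), use the one chosen in the proof of Theorem~\ref{range} for $aF$. In either case fix $x\in\X'$. Reparametrize the family so that $T_\alpha$ corresponds to $\alpha F$. Then $T_\alpha=e^{(\alpha-a)\ell}T_a$, where $\ell(y,z)=F(y)+k_0(z)-k_0(y)$ for some function $k_0$. For bounded $g$,
\begin{equation}\label{rep}
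\E_x[e^{\alpha S_n}g(\Phi(n))]=w_\alpha(x)\,T_\alpha^n(g/w_\alpha)(x).
\end{equation}
Write $\la=\la(a)$, so that $\la'(a)=0$ and $\la''(a)=\la\sigma^2$.

\emph{The variance.} The eigenfunction $g_\alpha=\Pi_\alpha1$ is analytic in the supremum norm, and positive for real $\alpha$ near $a$. Let $g$ and $g'$ be its value and derivative at $a$. Then $0\le g+tg'+Kt^2$ for $|t|\le t_0$. Taking $t=\pm t_0(g/\|g\|_\infty)^{1/2}$ pointwise shows that $(g')^2/g$ is bounded.

Let $\mu$ be the finite eigenmeasure of $T_a$ with $\mu(g)=1$, and let $(Y,Z)$ have the law $\la^{-1}\mu(dy)T_a(y,dz)g(z)$. This law is equivalent to $\psi\odot P$, and both its marginals equal $g\mu$. With $H=g'/g$, the variables $H(Y)$, $H(Z)$ and $\ell=\ell(Y,Z)$ are square integrable. Differentiate $T_\alpha g_\alpha=\la(\alpha)g_\alpha$ once and twice at $a$, and integrate the second identity against $\mu$. This gives
\[
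\E[\ell+H(Z)\mid Y]=H(Y),\qquad\sigma^2=\E[\ell^2+2\ell H(Z)]=\E\bigl[(\ell+H(Z)-H(Y))^2\bigr].
\]
Since $F$ is not degenerate, $\sigma^2>0$.

\emph{The peripheral spectrum.} Let $Q=P_{aF}$. The operator $T_{a+i\omega}$ is similar to $e^{i\omega F}Q$ on $L_\infty^{w_a}$. Its spectral radius is at most $\la$, and we claim that it equals $\la$ exactly when $\omega\in\Omega$.

If \eqref{cohom} holds, then $(e^{i\omega F}Q)^n(\phi\cf)=(\zeta\la)^n\phi\cf$ a.e., so the radius is $\la$. Conversely, suppose that the radius is $\la$. By Lemma~\ref{hen} there is an eigenfunction $u$ with eigenvalue $\zeta\la$, where $|\zeta|=1$. Then $|u|\le\la^{-n}Q^n|u|\to\cmu(|u|)\cf$. Integrating against $\cmu$ shows that $|u|=\cmu(|u|)\cf>0$ a.e. Hence $|Qu|=Q|u|$ a.e., and \eqref{cohom} holds with $\phi=u/|u|$. This proves the claim.

For small $\omega$ the spectral radius is $|\la(a+i\omega)|$, and
\begin{equation}\label{gauss}
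\la(a+i\omega)=\la\exp\bigl(-\tfrac12\sigma^2\omega^2+O(|\omega|^3)\bigr).
\end{equation}
So $0$ is isolated in the group $\Omega$, and $F$ is either non-lattice or lattice. By norm continuity and compactness, $\la^{-n}\|T_{a+i\omega}^n\|$ decays exponentially, uniformly on compact sets disjoint from $\Omega$.

\emph{A Fourier estimate.} Suppose that $[-R,R]\cap\Omega=\{0\}$. Let $b_{n,\omega}$ be uniformly bounded functions on $\X$, continuous in $\omega$, with $\sup_n\|b_{n,\omega}-b_{n,0}\|_\infty\to0$ as $\omega\to0$. Then
\begin{equation}\label{fourier}
\sqrt{\frac{n\sigma^2}{2\pi}}\int_{-R}^R\la^{-n}\E_x\bigl[e^{(a+i\omega)S_n}b_{n,\omega}(\Phi(n))\bigr]\,d\omega=\cf(x)\cmu(b_{n,0})+o(1).
\end{equation}
Indeed, by \eqref{rep} the integrand is exponentially small outside any neighborhood of $0$. Near $0$, use \eqref{expand} and \eqref{gauss} and substitute $\omega=t/\sqrt n$. Dominated convergence then applies, with a multiple of $e^{-\sigma^2t^2/4}$ as majorant.

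\emph{The lattice case.} For $r\in[0,h)$ and $t\in r+h\Z$, expansion of the geometric series gives
\[
\ind\{t\ge0\}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\frac{e^{(a+i\omega)(t-r)}}{1-e^{-(a+i\omega)h}}\,d\omega.
\]
If $x\in\X_F$, then $S_n\in r_n(\Phi(n))+h\Z$ a.s. The result follows from \eqref{fourier} with $R=\pi/h$ and $b_{n,\omega}=e^{-(a+i\omega)r_n}/(1-e^{-(a+i\omega)h})$.

\emph{The non-lattice case.} We use the smoothing device of \cite[Chapter 10]{Bre}. Put
\[
M_n(dt)=\sqrt{2\pi n\sigma^2}\,\la^{-n}e^{at}\,\Prob_x\{S_n\in dt\},\qquad\varphi(t)=\frac{\sin^2t}{t^2}+\frac{\cos^2t}{(t-\pi/2)^2}\ge\frac1{(|t|+2)^2}.
\]
For real $\theta$, the function $e^{i\theta t}\varphi(t)$ is integrable and its Fourier transform has compact support. Fourier inversion and \eqref{fourier} give $\int e^{i\theta t}\varphi(t)M_n(dt)\to\cf(x)\int e^{i\theta t}\varphi(t)\,dt$. By L\'evy's continuity theorem, $\varphi M_n$ converges weakly to $\cf(x)\varphi(t)\,dt$. The function $e^{-at}\ind\{t\ge0\}/\varphi(t)$ is bounded and has one discontinuity. Integrating it gives $\sqrt{2\pi n\sigma^2}\,\la^{-n}\Prob_x\{S_n\ge0\}\to\cf(x)/a$.
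\end{proof}

Cram\'er's theorem for independent real variables holds at every threshold, with no moment condition. The last example shows that this has no analog under (DV3+), even if $|F|\le W$.

\medskip\noindent{\bf Example 4 (failure beyond the range).}
Let $\{N_n\}$ and $\{Y_n\}$ be independent i.i.d.\ sequences, with $N_n$ standard Gaussian and $\Prob\{Y_n=k!\}$ proportional to $e^{-k!}$ for $k\ge1$. Put $\Phi(n)=(N_n,Y_n,Y_{n+1})$ and $F(z,y,y')=z+y'-y$. The measure $P^2(x,\cdot)$ does not depend on $x$, and (DV3+) holds with
\[
V=1+\tfrac14z^2+\tfrac14y+\tfrac12y',\qquad W=1+z^2+y+y'.
\]
For $n\ge2$, the sum $S_n$ equals $N_1+\dots+N_{n-1}+Y_n$ plus a constant depending on $x$. So $\La(aF)=a^2/2$ for $a<1$ and $\La(aF)=\infty$ for $a\ge1$, and Theorem~\ref{br} covers $0<c<1$.

Now let $c>1$. Along $n=\lfloor k!/(c-1)\rfloor$, the event $\{Y_n=k!\}$ gives $\Prob_x\{S_n\ge nc\}\ge e^{-n(c-1/2)+o(n)}$. Along $n=k!\lfloor\sqrt k\rfloor$ we have $Y_n\le k!=o(n)$ outside an event of superexponentially small probability, so $\Prob_x\{S_n\ge nc\}=e^{-nc^2/2+o(n)}$. Since $c-\frac12<c^2/2$, the sequence $\frac1n\log\Prob_x\{S_n\ge nc\}$ has no limit.

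\appendix
\section*{Appendix}
\section{Construction of Lyapunov Functions}

We need a set $G$ such that the total weight of the excursions from $G$ is bounded \emph{on $G$ itself}. Removing the bad starting points from $G$ lengthens the excursions, and so creates new bad points. We first prove a bound that is uniform over all sets of small measure, and then find $G$ as a fixed point.

\begin{proof}[Proof of Proposition~\ref{construct}]
For a measurable set $A$ put
\[
u_A(x)=\sum_{n\ge1}\rho^{-n}(QI_A)^{n-1}Q1\,(x)=\sum_{n\ge1}\rho^{-n}\E_x[e^{S_n};\tau_{A^c}\ge n].
\]
This function increases with $A$, is continuous along increasing sequences of sets, and satisfies $(QI_A)^lu_A\le\rho^lu_A$. Since $\rho>e^{\La_\infty(F)}$ and each $Q^n1$ is finite a.e., there is $\eps>0$ such that $u_A<\infty$ a.e.\ whenever $\psi(A)\le\eps$.

\emph{Step 1: a covering inequality.} Choose a finite set $H$ of atoms of $\psi$, possibly empty, such that the set $D$ of the remaining atoms has $\psi(D)\le\eps/2$. Write $\tilde u_A=u_{A\cup D}$. Given $j\ge1$ and $\delta>0$, partition $\X\setminus(H\cup D)$ into finitely many cells of measure at most $\delta/j$. Let $\mathcal U$ be the finite family of unions of at most $j$ cells.

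Any $l\le j$ points outside $H$ lie in $D\cup U$ for some $U\in\mathcal U$. Hence
\[
(QI_{H^c})^l\tilde u_A\le\sum_{U\in\mathcal U}(QI_{A\cup D\cup U})^l\tilde u_{A\cup U}\le\rho^l\sum_{U\in\mathcal U}\tilde u_{A\cup U},\qquad0\le l\le j.
\]
Decomposing at the last visit to $H$, we have $Q^j=(QI_{H^c})^j+\sum_{i=1}^jQ^iI_H(QI_{H^c})^{j-i}$. Therefore, for every $A$,
\begin{equation}\label{cover}
Q^j\tilde u_A\le\sum_{U\in\mathcal U}\Bigl[\rho^j\tilde u_{A\cup U}+\sum_{i=1}^j\rho^{j-i}(Q^i1)\sum_{y\in H}\tilde u_{A\cup U}(y)\Bigr].
\end{equation}

\emph{Step 2: a uniform bound.} By \eqref{minor}, if $g\ge0$ and $Q^mg<\infty$ a.e., then $\nu(g)<\infty$. So $\nu(Q^i1)<\infty$ for all $i$. Put $\nu'=\nu+\sum_{y\in H}\delta_y$. A function that is finite a.e.\ is finite on $H$. Thus \eqref{cover}, with $j=m$ and $\delta=\eps/4$, shows that
\begin{equation}\label{finite}
\nu'(\tilde u_A)<\infty\qquad\text{whenever }\psi(A)\le\eps/4.
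\end{equation}

We claim that $\sup\{\nu'(\tilde u_A):\psi(A)\le3\eta\}<\infty$ for some $\eta\in(0,\frac14)$. Otherwise there are sets $A_k$, $k\ge1$, with $\psi(A_k)\le2^{-k}\eps/4$ and $\nu'(\tilde u_{A_k})\ge k$. By monotonicity their union violates \eqref{finite}.

Now take $\delta=\eta$ in \eqref{cover} and integrate against $\nu$. This gives constants $K_j\in[1,\infty)$ such that $\nu Q^j(u_A)\le K_j$ for all $A$ with $\psi(A)\le2\eta$. The measure $\beta=\sum_{j\ge1}2^{-j}K_j^{-1}\nu Q^j$ satisfies $\beta(u_A)\le1$ for these $A$, and $\psi\prec\beta$ by irreducibility. As $\psi$ is finite, Markov's inequality yields $L<\infty$ such that
\begin{equation}\label{uniform}
\psi\{u_A>L\}\le\eta\qquad\text{whenever }\psi(A)\le2\eta.
\end{equation}

\emph{Step 3: the fixed point.} Let $\psi(B)\le\eta$. Define $A_1=B$ and $A_{k+1}=B\cup\{u_{A_k}>L\}$. These sets increase, and by \eqref{uniform} and induction $\psi(A_k)\le2\eta$ for all $k$. Let $A=\bigcup_kA_k$ and $G=A^c$. Then $G\subset B^c$, $\psi(G)\ge\frac12$, and $u_A=\lim_ku_{A_k}\le L$ on $G$.

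The function in the statement is $w=1+\ind_Au_A$, and $Qw=\rho u_A$. Hence $Qw\le\rho w$ on $A$ and $Qw\le\rho L$ on $G$. This proves the proposition, with $b=\rho L$.
\end{proof}

\end{document}
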